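\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\uk}{\underline k}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The slow manifold of mean-field excitable systems]{The slow manifold of excitable systems with noise and mean-field interaction, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

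\begin{document}

\begin{abstract}
We consider the nonlinear Fokker--Planck equation of a population of noisy units with linear mean-field attraction. Lu\c con and Poquet proved that, when the individual dynamics is slow, this equation has a positively invariant manifold of almost Gaussian densities, on which the mean follows a Gaussian average of the individual vector field. We give a short proof of their theorem. We do not center the densities. The equation is then linear once a path in $\bbR^d$ is prescribed, and the manifold comes from one estimate on this linear equation and one contraction on paths. The same estimate gives exponential attraction and the $\cC^1$-approximation of the phase dynamics. The proof needs fewer assumptions and allows stronger weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interacting excitable units and their mean-field limit}
Let $F:\bbR^d\to\bbR^d$ be a vector field, let $K$ and $\sigma$ be diagonal matrices with positive diagonal entries, and let $\delta\geq0$. The system
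\[
\mathrm dX_{i,t}=\Big(\delta F(X_{i,t})-K\Big(X_{i,t}-\frac1N\sum_{j=1}^NX_{j,t}\Big)\Big)\dd t+\sqrt2\,\sigma\dd B_{i,t},\qquad 1\leq i\leq N,
\]
describes $N$ units driven by $F$ and by independent Brownian motions, each attracted to the average of the population. As $N\to\infty$ (see \cite{Sznitman}), the law of one unit is governed by
\begin{equation}\label{eq:PDE}
\partial_t\mu_t=\nabla\cdot\big(\sigma^2\nabla\mu_t+K(x-m_t)\mu_t-\delta F\mu_t\big),\qquad m_t=\int x\,\mu_t(\mathrm dx).
\end{equation}
The guiding example is the FitzHugh--Nagumo neuron, for which $d=2$ and $F$ is cubic.

\subsection{Oscillations created by noise and interaction}
A population may oscillate although each of its units, left alone, comes to rest; see the survey \cite{Lindner}. Early rigorous results on noise-induced periodicity are due to Scheutzow \cite{Scheutzow}. Excitable phase oscillators were treated in \cite{GPPP}, and a kinetic FitzHugh--Nagumo population with weak interaction was studied in \cite{MQT}. For \eqref{eq:PDE}, Lu\c con and Poquet \cite{LP} reduced the question to an ordinary differential equation. They deduced noise-induced cycles for FitzHugh--Nagumo and Stuart--Landau units \cite[Section 3]{LP}.

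\subsection{Slow-fast dynamics and invariant manifold}
Let $q_m$ be the Gaussian density with mean $m$ and covariance $\sigma^2K^{-1}$. When $\delta=0$, every $q_m$ is stationary for \eqref{eq:PDE}. The main theorem of \cite{LP} says that this family persists for small $\delta$ as a positively invariant manifold, at distance $O(\delta)$ in a weighted $L^2$ norm. A second theorem says that on this manifold $\dot m_t=\delta\bar F(m_t)+O(\delta^2)$ in the $\cC^1$ sense, where
\[
\bar F(m)=\int F(x)\,q_m(x)\dd x .
\]

The proof in \cite{LP} follows the graph transform method of Fenichel \cite{Fenichel}, applied to the pair formed by $m_t$ and the centered density $p_t=\mu_t(\cdot+m_t)$. The equation for $p_t$ contains $F(x+m_t)$. Comparing two solutions therefore produces unbounded factors, and each comparison costs some weight. This leads to four weighted spaces, to estimates on $\nabla p_t$, and to a second fixed-point problem for the derivative of the graph.

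The same authors later constructed periodic solutions in two other settings: for the kinetic FitzHugh--Nagumo model by Wasserstein estimates \cite{LPkin}, and for bounded $F$ with bounded derivatives \cite{LPper} by the theory of approximately invariant manifolds of \cite{BLZ}. We know of no other proof of the theorem of \cite{LP}.

\subsection{The approach of this paper}
We work with $\mu_t$ itself. The mean then enters \eqref{eq:PDE} only through the drift $Km_t$, which is constant in space. Changing it creates a source term $\nabla\cdot\big(K(m_t-m_t')\mu_t\big)$, which an energy estimate absorbs with no loss of weight and no bound on $\nabla\mu_t$. So we prove one decay estimate for the linear equation with a prescribed drift of this kind (Proposition~\ref{prop:linear}). Every subsequent step applies it to a suitable source, and the only fixed point is a path in $\bbR^d$.

The tools are classical. Prescribing the slow path, solving for the bounded fast component, and contracting in exponentially weighted norms is the Lyapunov--Perron method; see \cite{Henry,VvG,Sakamoto}. A recent version for slow-fast systems in Banach spaces is \cite{DAB}; it assumes a smooth vector field on the space and so does not apply to \eqref{eq:PDE}. Freezing the interaction is standard for McKean--Vlasov equations \cite{Sznitman}. The linear estimate uses the Fourier metric of \cite{GTW} and the frequency splitting of Nash \cite{Nash}; this metric was combined with Sobolev bounds in a similar way in \cite{CGT}. From \cite{LP} we keep the Gaussian weights and the idea of modifying the motion of the mean outside the region of interest. No result of \cite{LP} is used.

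\subsection{Organisation of the paper}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:linear} the linear estimate. The manifold is constructed in Section~\ref{sec:persistence}, and its phase dynamics is studied in Section~\ref{sec:C1}. Appendix~\ref{app:centered} translates the stability estimate into centered variables.

\section{Assumptions and main results}\label{sec:results}

\subsection{Notations and first definitions}
Let $\uk$ and $\bar k$ be the smallest and largest diagonal entries of $K$. Put
\[
A=K\sigma^{-2},\qquad w_\theta(x)=\exp\Big(\frac\theta2\,x\cdot Ax\Big),\qquad \|u\|_\theta^2=\int|u|^2w_\theta .
\]
Thus $\|\cdot\|_\theta$ is the norm of $L^2(w_\theta)$ and $\|\cdot\|_0$ is the usual $L^2$ norm. For $m$ in a bounded set and $\theta'<\theta$,
\begin{equation}\label{eq:shift}
w_{\theta'}(x+m)\leq Cw_\theta(x).
\end{equation}

A \emph{solution of \eqref{eq:PDE}} is a path of probability measures, continuous for the Wasserstein distance $W_2$, that satisfies the equation in the sense of distributions. We identify a measure with its density, and also with the pair $(p,m)$ formed by its centered version and its mean. A set $\cM$ is \emph{positively invariant} if each of its points is the initial value of a solution on $[0,\infty)$, and every solution starting in $\cM$ stays in $\cM$.

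\subsection{Main assumptions}
\begin{hyp}\label{hyp}
The field $F$ is $\cC^1$, and:
\begin{enumerate}
\item $F(x)\cdot Ax<0$ for $|x|$ large enough;
\item $|DF(x)|=o\big(|F(x)\cdot Ax|\big)$ as $|x|\to\infty$;
\item $\cV\subset\bbR^d$ is a bounded open set with smooth boundary and outer normal $\mathbf n$, and $\mathbf n(m)\cdot\bar F(m)<0$ for all $m\in\partial\cV$.
\end{enumerate}
\end{hyp}

These conditions follow from items (2), (3) and (5) of \cite[Hypothesis 2.1]{LP}. We do not need the other assumptions made there, namely the one-sided Lipschitz condition and the growth bounds with a small exponent $\varepsilon$. The integral defining $\bar F$ converges by Lemma~\ref{lem:F} below.

\subsection{Positively invariant manifold and its phase dynamics}
We assume Hypothesis~\ref{hyp} and fix arbitrary numbers
\[
0<\gamma\leq\alpha<2,\qquad 0<\lambda<\uk .
\]
Positive constants $c,C$ may change from line to line. They may depend on these numbers and on $F,K,\sigma,\cV$, but never on $\delta$ or on time. The main result is the following. It contains \cite[Theorem 2.3]{LP}, where $\alpha$ is a particular number in $(0,1)$.

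\begin{theorem}\label{th:main}
There exist $\bar\delta>0$ and $C>0$ such that, for $0\leq\delta\leq\bar\delta$, equation \eqref{eq:PDE} has a positively invariant manifold $\cM^\delta=\{(p^\delta_m,m):m\in\cV\}$, where each $p^\delta_m$ is a centered probability density and
\begin{equation}\label{eq:main}
\sup_{m\in\cV}\|p_m^\delta-q_0\|_{L^2(w_\alpha)}\leq C\delta .
\end{equation}
The parametrization $m\mapsto\Gamma(m):=p^\delta_m(\cdot-m)$ is Lipschitz from $\cV$ to $L^2(w_\alpha)$.
\end{theorem}

The manifold attracts a neighborhood whose size does not depend on $\delta$.

\begin{theorem}\label{th:stab}
There exist $c,C>0$ such that the following holds for $\delta$ small enough. If $\nu$ is a solution of \eqref{eq:PDE} whose mean $n_t$ satisfies $n_0\in\cV$, and if $\|\nu_0-\Gamma(n_0)\|_\gamma\leq c$, then for all $t\geq0$
\[
n_t\in\cV\qquad\text{and}\qquad\|\nu_t-\Gamma(n_t)\|_\gamma\leq Ce^{-\lambda t}\|\nu_0-\Gamma(n_0)\|_\gamma .
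\]
\end{theorem}

The last statement contains \cite[Theorem 2.5]{LP}.

\begin{theorem}\label{th:phase}
For $\delta$ small enough, $\Gamma:\cV\to L^2(w_\alpha)$ is $\cC^1$, and the mean of any solution on $\cM^\delta$ satisfies
\[
\dot m_t=\delta\bar F(m_t)+\delta^2g^\delta(m_t),\qquad\text{with}\quad\|g^\delta\|_{\cC^1(\cV,\bbR^d)}\leq C .
\]
\end{theorem}

\begin{rem}
The weight in Theorem~\ref{th:stab} is centered at the origin, whereas in \cite[Remark 2.4]{LP} it is centered at the moving mean. Appendix~\ref{app:centered} gives the latter form for $t\geq1$, and for all $t\geq0$ under an additional inequality that is used in \cite{LP}.
\end{rem}

\section{Well-posedness and a-priori estimates for the linear equation}\label{sec:linear}

\subsection{Growth of the vector field}
\begin{lemma}\label{lem:F}
For every $\epsilon\in(0,2)$ there is $C$ such that, on $\bbR^d$,
\[
|F|+|DF|\leq Cw_\epsilon\qquad\text{and}\qquad\vartheta F\cdot Ax-\nabla\cdot F\leq C\quad\text{for all }\vartheta\in[\epsilon,2].
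\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
For any $\eta>0$ we have, outside some ball,
\[
|DF(x)|\leq-\eta\,F(x)\cdot Ax\leq\eta\,|A|\,|x|\,|F(x)| .
\]
The first inequality, with $\eta=\epsilon/d$, gives the second claim. Gr\"onwall's lemma along rays gives $|F(x)|\leq C\exp(\eta|A||x|^2/2)$, and taking $\eta$ small gives the first claim.
\end{proof}

Let $\theta\in(0,2)$. By the lemma and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
\int\big(1+|x|^2+|F|\big)|u|\leq C\|u\|_\theta .
\end{equation}
In particular
\[
\ell(u):=\int Fu
\]
is a bounded linear map on $L^2(w_\theta)$, and $\bar F(m)=\ell(q_m)$. The lemma also shows that $m\mapsto q_m$ and $m\mapsto Fq_m$ are smooth maps into $L^2(w_\theta)$.

\subsection{The linear estimate}
For a continuous path $a_t\in\bbR^d$ and a vector field $G_t$, weakly continuous in $t$ with values in $L^2(w_\theta)$, consider
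\begin{equation}\label{eq:lin}
\partial_tu=\cA_{a_t}u-\nabla\cdot G_t,\qquad \cA_au:=\nabla\cdot\big(\sigma^2\nabla u-(\delta F-Kx+a)u\big).
\end{equation}
We call $a$ the \emph{drift} and $G$ the \emph{source}. A \emph{solution in $L^2(w_\theta)$} is a weakly continuous, hence locally bounded, path in this space that satisfies \eqref{eq:lin} in the sense of distributions. If $u$ and $u'$ are solutions with data $(a,G)$ and $(a',G')$, then
\begin{equation}\label{eq:diff}
u-u'\ \text{ is a solution with drift $a$ and source }\ G-G'+(a-a')u' .
\end{equation}

\begin{proposition}\label{prop:linear}
Let $\theta\in(0,2)$ and $R>0$. There exist $\delta_0\in(0,1]$ and $C$ such that the following holds when $\delta\leq\delta_0$ and $\sup|a|\leq R$. For each $u_s\in L^2(w_\theta)$, equation \eqref{eq:lin} has a unique solution in $L^2(w_\theta)$ for $t\geq s$. Its mass $\int u_t$ is constant, and it is nonnegative if $u_s\geq0$ and $G=0$. If $\int u_s=0$, then
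\begin{equation}\label{eq:decay}
\|u_t\|_\theta\leq Ce^{-\lambda(t-s)}\|u_s\|_\theta+C\sup_{s\leq\tau\leq t}e^{-\lambda(t-\tau)}\|G_\tau\|_\theta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $u$ be any solution in $L^2(w_\theta)$. To justify the computations we use an exponent $\vartheta\in[\theta/2,\theta)$. No constant will depend on $\vartheta$.

\smallskip
\emph{Step 1: energy inequality.} Put $f=uw_{\vartheta/2}$, $g=Gw_{\vartheta/2}$, $y=\frac\vartheta2Ax$ and $b=\delta F-Kx+a$. Then $\|f\|_0=\|u\|_\vartheta$, and \eqref{eq:lin} reads
\begin{equation}\label{eq:f}
\partial_tf=(\nabla-y)\cdot\big(\sigma^2(\nabla-y)f-bf-g\big).
\end{equation}
Since $\vartheta<\theta$, Lemma~\ref{lem:F} shows that $f$ and $g$ stay in $L^2$, locally uniformly in time, after multiplication by $(1+|x|^2)(1+|F|+|DF|)$. Hence $\partial_tf-\nabla\cdot(\sigma^2\nabla f)\in L^2_tH^{-1}_x$ on bounded time intervals. By the $L^2$ theory of the heat equation, $f\in L^2_tH^1_x$ and $\partial_tf\in L^2_tH^{-1}_x$. We may thus test \eqref{eq:f} against $f$ and integrate by parts:
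\begin{equation}\label{eq:identity}
\frac12\ddt\|f\|_0^2=-\|\sigma\nabla f\|_0^2+\int Uf^2+\int g\cdot(\nabla f+yf),
\end{equation}
where $U=|\sigma y|^2+b\cdot y-\frac12\nabla\cdot b$. As $Kx\cdot Ax=|\sigma Ax|^2$, Lemma~\ref{lem:F} gives
\begin{align*}
U&=-\frac{\vartheta(2-\vartheta)}4|\sigma Ax|^2+\frac\vartheta2\,a\cdot Ax+\frac12\Tr K+\frac\delta2\big(\vartheta F\cdot Ax-\nabla\cdot F\big)\\
&\leq C-c|x|^2 .
\end{align*}
With $\cD(f)=\|\nabla f\|_0^2+\|xf\|_0^2$, Young's inequality yields
\begin{equation}\label{eq:energy}
\ddt\|f\|_0^2\leq-c\,\cD(f)+C\|f\|_0^2+C\|g\|_0^2 .
\end{equation}

\smallskip
\emph{Step 2: decay in a weak norm.} By \eqref{eq:L1} we may test \eqref{eq:lin} against $e^{i\xi\cdot x}$. The function $\hat u(\xi)=\int e^{i\xi\cdot x}u$ satisfies
\[
\partial_t\hat u+K\xi\cdot\nabla_\xi\hat u=\big(ia\cdot\xi-|\sigma\xi|^2\big)\hat u+i\xi\cdot\big(\delta\,\widehat{Fu}+\widehat G\big).
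\]
Taking $\xi=0$ shows that the mass is constant. Suppose, until the end of Step 3, that it is zero, and set
\[
|u|_*=\sup_{\xi\neq0}\frac{|\hat u(\xi)|}{|\xi|}\leq\int|x||u|\leq C\|u\|_\vartheta .
\]
We integrate along the characteristic $\xi_\tau=e^{-K(t-\tau)}\xi$. The coefficient of $\hat u$ has nonpositive real part, and $|\xi_\tau|\leq e^{-\uk(t-\tau)}|\xi|$. With \eqref{eq:L1} we get
\begin{equation}\label{eq:weak}
|u_t|_*\leq Ce^{-\uk(t-s)}\|u_s\|_\vartheta+C\int_s^te^{-\uk(t-\tau)}\big(\delta\|u_\tau\|_\vartheta+\|G_\tau\|_\vartheta\big)\dd\tau .
\end{equation}

\smallskip
\emph{Step 3: interpolation.} Splitting at $|x|=\rho$ in space and at $|\xi|=\rho'$ in frequency gives
\[
\|f\|_0^2\leq\rho^{-2}\|xf\|_0^2+C_\rho\|u\|_0^2,\qquad\|u\|_0^2\leq(\rho')^{-2}\|\nabla u\|_0^2+C_{\rho'}|u|_*^2 .
\]
Moreover $\|\nabla u\|_0^2\leq\|\nabla f-yf\|_0^2\leq C\cD(f)$. Choosing $\rho$ and then $\rho'$ large, we find $\|f\|_0^2\leq\epsilon\cD(f)+C_\epsilon|u|_*^2$ for any $\epsilon>0$. For a small fixed $\epsilon$, this turns \eqref{eq:energy} into
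\begin{equation}\label{eq:strong}
\ddt\|u\|_\vartheta^2\leq-2\uk\|u\|_\vartheta^2+C|u|_*^2+C\|G\|_\vartheta^2 .
\end{equation}
Let $X$, $Y$ and $Z$ be the suprema over $\tau\in[s,t]$ of $e^{\lambda(\tau-s)}$ times $\|u_\tau\|_\vartheta$, $|u_\tau|_*$ and $\|G_\tau\|_\vartheta$ respectively. They are finite. Since $\lambda<\uk$, \eqref{eq:strong} and \eqref{eq:weak} give
\[
X\leq\|u_s\|_\vartheta+C(Y+Z),\qquad Y\leq C\big(\|u_s\|_\vartheta+\delta X+Z\big).
\]
For small $\delta$ we obtain $X\leq C(\|u_s\|_\vartheta+Z)$. Letting $\vartheta\uparrow\theta$ proves \eqref{eq:decay}, and uniqueness follows.

\smallskip
\emph{Step 4: existence and sign.} Apply the Galerkin method to \eqref{eq:f} with $\vartheta=\theta$, using a countable family with dense span in $\cC_c^\infty(\bbR^d)$. The approximations are smooth in $x$ and compactly supported, so they satisfy \eqref{eq:identity} and \eqref{eq:energy}. They are therefore bounded in $L^\infty_tL^2_x$ on bounded time intervals, and any weak-$*$ limit provides a solution.

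Finally, let $G=0$ and return to $\vartheta<\theta$. Testing \eqref{eq:f} against $\min(f,0)$ gives \eqref{eq:identity} and \eqref{eq:energy} with $\min(f,0)$ in place of $f$. By Gr\"onwall's lemma this function vanishes if $u_s\geq0$.
\end{proof}

\subsection{Solutions defined for all times}
For a path $\phi$ indexed by $\bbR$ and $\eta\geq0$, let
\[
[\phi]_\eta=\sup_{t\in\bbR}e^{-\eta|t|}\|\phi_t\|,
\]
where $\|\cdot\|$ is the Euclidean norm for paths in $\bbR^d$, and $\|\cdot\|_\theta$ for paths of functions.

\begin{lemma}\label{lem:entire}
In the setting of Proposition~\ref{prop:linear}, let the drifts be defined on $\bbR$ and let $0\leq\eta\leq\lambda$.
\begin{enumerate}
\item Any bounded solution $u$ of \eqref{eq:lin} on $\bbR$ with zero mass satisfies $[u]_\eta\leq C[G]_\eta$.
\item For $G=0$ there is exactly one bounded solution $\mu^a$ on $\bbR$ with mass one. It is nonnegative, and
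\[
[\mu^a]_0\leq C,\qquad[\mu^a-\mu^{a'}]_\eta\leq C[a-a']_\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entire}]
For (1), let $s\to-\infty$ in \eqref{eq:decay} and use $e^{-\lambda(t-\tau)}e^{\eta|\tau|}\leq e^{\eta|t|}$ for $\tau\leq t$.

For (2), let $u^s\geq0$ be the solution with $G=0$ that equals $q_0$ at time $s$. Then $u^s-q_0$ solves \eqref{eq:lin} with the bounded source $(\delta F+a)q_0$, so $\|u^s_t\|_\theta\leq C$ by \eqref{eq:decay}. Using \eqref{eq:decay} again, $\|u_t^s-u_t^{s'}\|_\theta\leq Ce^{-\lambda(t-s)}$ for $s'\leq s\leq t$. Hence $u^s$ converges as $s\to-\infty$, locally uniformly in time, to a solution $\mu^a$. Uniqueness and the last bound follow from (1) and \eqref{eq:diff}.
\end{proof}

\section{Persistence of the invariant manifold}\label{sec:persistence}

Fix $\theta\in(\alpha,2)$ and an open ball $B=\{|x|<L\}$ containing $\overline\cV$. Let $\chi\in\cC_c^\infty(B)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $\overline\cV$. We use Section~\ref{sec:linear} with $R=\bar kL+1$. By Lemma~\ref{lem:entire}, there is $R'$, independent of $\delta\leq\delta_0$, such that $|\ell(\mu^a_t)|\leq R'$ whenever $\sup|a|\leq R$. From now on $\delta$ is small enough, and in particular $\delta R'\leq1$.

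\subsection{The fixed-point problem}
Along \eqref{eq:PDE} the mean moves with velocity $\delta\ell(\mu_t)$. We take the path $v_t=\ell(\mu_t)$ as the unknown, in the set
\[
\cX=\{v\in\cC(\bbR,\bbR^d):\ \sup|v|\leq R'\},
\]
which is complete for the distance $[v-v']_{\lambda/2}$. Given $z\in B$ and $v\in\cX$, define two paths $m$ and $a$ on $\bbR$ by
\begin{equation}\label{eq:ma}
\dot m=\delta\chi(m)v,\quad m_0=z,\qquad a=Km+\dot m-\delta v .
\end{equation}
The cutoff keeps $m$ in $B$ for all times, so $|a|\leq R$. The correction $\dot m-\delta v$ vanishes when $m\in\overline\cV$. Its role is to make $m$ the mean of the density even where the cutoff acts.

\begin{lemma}\label{lem:fixed}
For each $z\in B$ there is a unique $v\in\cX$ such that $v=\ell(\mu^a)$. We write $\mu=\mu^a$ and call $(m,v,a,\mu)$ the \emph{orbit through $z$}. The orbits through $z$ and $z'$ satisfy
\begin{equation}\label{eq:lip}
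[m-m']_{\lambda/2}+[v-v']_{\lambda/2}+[a-a']_{\lambda/2}+[\mu-\mu']_{\lambda/2}\leq C|z-z'| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
The map $v\mapsto\ell(\mu^a)$ sends $\cX$ into itself. Take two arbitrary pairs $(z,v)$ and $(z',v')$, and write $[\,\cdot\,]$ for $[\,\cdot\,]_{\lambda/2}$. Integrating \eqref{eq:ma} from $0$ to $t$ gives
\[
[m-m']\leq|z-z'|+C\delta\big([m-m']+[v-v']\big).
\]
All these quantities are finite because the paths are bounded. Hence
\[
[m-m']+[a-a']\leq C|z-z'|+C\delta[v-v'],
\]
and, by Lemma~\ref{lem:entire},
\[
[\ell(\mu^a)-\ell(\mu^{a'})]\leq C[\mu^a-\mu^{a'}]\leq C|z-z'|+C\delta[v-v'] .
\]
For $z=z'$ this shows that the map is a contraction. At the fixed points, these bounds give \eqref{eq:lip}.
\end{proof}

Define $\Gamma(z)=\mu_0$, where $\mu$ belongs to the orbit through $z$. This is a probability density, and $\Gamma:B\to L^2(w_\theta)$ is Lipschitz by \eqref{eq:lip}. By the uniqueness statements in Lemmas~\ref{lem:entire} and~\ref{lem:fixed}, an orbit shifted in time by $t$ is the orbit through $m_t$. Therefore
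\begin{equation}\label{eq:graph}
\mu_t=\Gamma(m_t)\qquad\text{for all }t\in\bbR .
\end{equation}

\subsection{Proximity to the Gaussian densities}
\begin{lemma}\label{lem:close}
The mean of $\Gamma(z)$ is $z$. The map $z\mapsto\Gamma(z)-q_z$, from $B$ to $L^2(w_\theta)$, is bounded by $C\delta$ and is $C\delta$-Lipschitz.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Consider the orbit through $z$ and let $M_t=\int x\mu_t$. Testing \eqref{eq:lin} against $x$ gives
\[
\dot M=\delta v-KM+a=-K(M-m)+\dot m .
\]
Thus $M-m$ is a solution of $\dot e=-Ke$ that is bounded on $\bbR$, so it vanishes.

Next, $\partial_tq_{m_t}=-\nabla\cdot(\dot m\,q_m)$ and $\cA_aq_m=-\nabla\cdot\big((\delta F+\dot m-\delta v)q_m\big)$. Hence $r=\mu-q_m$, which is bounded and has zero mass, solves \eqref{eq:lin} with drift $a$ and source
\[
\delta(F-v)q_m .
\]
Lemma~\ref{lem:entire}(1) with $\eta=0$ gives $[r]_0\leq C\delta$. For a second orbit, through $z'$, the difference $r-r'$ has source
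\[
\delta\big((F-v)q_m-(F-v')q_{m'}\big)+(a-a')r'
\]
by \eqref{eq:diff}. By \eqref{eq:lip} and the bound on $r'$, the norm $[\,\cdot\,]_{\lambda/2}$ of this source is at most $C\delta|z-z'|$. The same is then true of $r-r'$, and we evaluate at $t=0$.
\end{proof}

\subsection{Comparison of a solution with an orbit}
To handle solutions that are a priori only measures, we use the following standard uniqueness result \cite[Theorem 9.4.8]{BKRS}. Let $b$ be measurable and locally bounded on $[0,T]\times\bbR^d$. Suppose that some positive $\cC^2$ function $\Phi$, tending to infinity with $|x|$, satisfies $\nabla\cdot(\sigma^2\nabla\Phi)+b\cdot\nabla\Phi\leq C(1+\Phi)$. Then $\partial_t\nu=\nabla\cdot(\sigma^2\nabla\nu-b\nu)$ has at most one weakly continuous probability solution with a given initial law. By Hypothesis~\ref{hyp}(1), this applies to \eqref{eq:lin} with $G=0$, taking $\Phi=1+x\cdot Ax$.

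\begin{lemma}\label{lem:compare}
Let $\nu$ be a solution of \eqref{eq:PDE} whose mean $n_t$ lies in $\overline\cV$ for $t\in[0,T]$, and suppose that $D:=\|\nu_0-\Gamma(n_0)\|_\gamma$ is finite. Let $(m,v,a,\mu)$ be the orbit with $m_T=n_T$. Then, on $[0,T]$, we have $\dot n=\delta\ell(\nu)$ and
\[
\|\nu_t-\mu_t\|_\gamma+|n_t-m_t|+|Kn_t-a_t|\leq Ce^{-\lambda t}D,
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The path $\nu$ is a probability solution of \eqref{eq:lin} with drift $Kn$ and no source. By the result just quoted, it is the solution in $L^2(w_\gamma)$ given by Proposition~\ref{prop:linear}. Testing against $x$ gives $\dot n=\delta\ell(\nu)$.

By \eqref{eq:diff}, $u=\nu-\mu$ solves \eqref{eq:lin} with drift $Kn$ and source $(Kn-a)\mu$. Since $\chi(n_t)=1$,
\begin{align*}
Kn-a&=K(n-m)+\delta\big(\chi(n)-\chi(m)\big)v,\\
\dot n-\dot m&=\delta\ell(u)+\delta\big(\chi(n)-\chi(m)\big)v .
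\end{align*}
Let $\cN(\phi)=\sup_{0\leq t\leq T}e^{\lambda t}\|\phi_t\|$, with the norm $\|\cdot\|_\gamma$ for functions. The first identity gives $|Kn-a|\leq C|n-m|$. Also $\|u_0\|_\gamma\leq D+C|n_0-m_0|$, because $\mu_0=\Gamma(m_0)$ and $\Gamma$ is Lipschitz. So \eqref{eq:decay} yields
\[
\cN(u)\leq CD+C\cN(n-m).
\]
Integrating the second identity backward from $T$, where $n-m$ vanishes, yields
\[
\cN(n-m)\leq C\delta\big(\cN(u)+\cN(n-m)\big).
\]
For small $\delta$, these two inequalities give $\cN(u)+\cN(n-m)\leq CD$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:stab}}
For $z\in\cV$, let $p^\delta_z=\Gamma(z)(\cdot+z)$. By Lemma~\ref{lem:close} this is a centered probability density, and by \eqref{eq:shift}
\[
\|p_z^\delta-q_0\|_\alpha\leq C\|\Gamma(z)-q_z\|_\theta\leq C\delta .
\]
This is \eqref{eq:main}. It remains to prove invariance and attraction.

Lemma~\ref{lem:close} gives $|\ell(u)-\bar F(z)|\leq C\|u-\Gamma(z)\|_\gamma+C\delta$. By Hypothesis~\ref{hyp}(3) and the compactness of $\partial\cV$, there is thus $c_0>0$ such that, for small $\delta$,
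\begin{equation}\label{eq:inward}
\mathbf n(z)\cdot\ell(u)<0\qquad\text{whenever }z\in\partial\cV\text{ and }\|u-\Gamma(z)\|_\gamma\leq c_0 .
\end{equation}
On the other hand, a $\cC^1$ path that starts in $\cV$ has a nonnegative outward velocity when it first reaches $\partial\cV$. Below we use this for $\delta>0$; for $\delta=0$ the means are constant and cannot reach $\partial\cV$.

Consider the orbit through $z\in\cV$. By \eqref{eq:graph}, $\dot m=\delta\ell(\Gamma(m))$ as long as $m\in\overline\cV$, so \eqref{eq:inward} shows that $m_t\in\cV$ for all $t\geq0$. For these times $a_t=Km_t$, and $m_t$ is the mean of $\mu_t=\Gamma(m_t)$. The path $\mu$ is $W_2$-continuous by \eqref{eq:L1} and weak continuity. Hence it is a solution of \eqref{eq:PDE} that starts from $\Gamma(z)$ and stays in $\cM^\delta$.

Now let $\nu$ be any solution with $n_0\in\cV$ and $D=\|\nu_0-\Gamma(n_0)\|_\gamma\leq c$. If $n_t\in\overline\cV$ on $[0,T]$, then Lemma~\ref{lem:compare} at $t=T$ gives
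\[
\|\nu_T-\Gamma(n_T)\|_\gamma\leq Ce^{-\lambda T}D .
\]
Choose $c=c_0/C$. Then \eqref{eq:inward} and $\dot n=\delta\ell(\nu)$ prevent $n$ from reaching $\partial\cV$, so the estimate holds for all $T$. This proves Theorem~\ref{th:stab}. The case $D=0$ shows that every solution starting in $\cM^\delta$ stays there, which completes the proof of Theorem~\ref{th:main}.\qed

\section{$\cC^1$-regularity and approximated phase dynamics}\label{sec:C1}

\subsection{Second differences}
Lemma~\ref{lem:close} already contains the required bound on the derivative of $\Gamma$. We only have to show that this derivative exists and is continuous.

\begin{lemma}\label{lem:second}
If $z\pm h\in B$, then $\|\Gamma(z+h)+\Gamma(z-h)-2\Gamma(z)\|_\theta\leq C|h|^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Mark with $\pm$ the orbits through $z\pm h$, leave unmarked the orbit through $z$, and write $\Delta\phi=\phi^++\phi^--2\phi$. By \eqref{eq:lip}, a product of two first differences of $m,v,a,\mu$ has norm $[\,\cdot\,]_\lambda$ at most $C|h|^2$. Taylor's formula therefore gives
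\[
[\Delta(\chi(m)v)]_\lambda\leq C\big([\Delta m]_\lambda+[\Delta v]_\lambda+|h|^2\big).
\]
Since $\Delta m_0=0$ and $\Delta v=\ell(\Delta\mu)$, we deduce from \eqref{eq:ma} that
\[
[\Delta m]_\lambda+[\Delta a]_\lambda\leq C\delta\big([\Delta\mu]_\lambda+|h|^2\big).
\]
The path $\Delta\mu$ is bounded, has zero mass, and solves \eqref{eq:lin} with drift $a$ and source
\[
\sum_\pm(a^\pm-a)\mu^\pm=(\Delta a)\mu+\sum_\pm(a^\pm-a)(\mu^\pm-\mu).
\]
Lemma~\ref{lem:entire}(1) gives $[\Delta\mu]_\lambda\leq C\delta[\Delta\mu]_\lambda+C|h|^2$. We absorb the first term on the right and evaluate at $t=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:phase}}
Let $\Gamma_\epsilon$ be a mollification of $\Gamma$ in the variable $z$. On compact subsets of $B$ it converges uniformly to $\Gamma$, and $\|D^2\Gamma_\epsilon[h,h]\|_\theta\leq C|h|^2$ by Lemma~\ref{lem:second}. For $z\in\overline\cV$, $|e|=1$ and small $\rho>0$, Taylor's formula gives
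\[
\|D(\Gamma_\epsilon-\Gamma_{\epsilon'})(z)\,e\|_\theta\leq\frac2\rho\sup_{|z'-z|\leq\rho}\|\Gamma_\epsilon(z')-\Gamma_{\epsilon'}(z')\|_\theta+C\rho .
\]
So $D\Gamma_\epsilon$ converges uniformly on $\cV$, and $\Gamma$ is $\cC^1$ there.

On $\cM^\delta$ we have $\dot m=\delta\ell(\Gamma(m))=\delta\bar F(m)+\delta^2g^\delta(m)$, where $g^0=0$ and
\[
g^\delta(z)=\delta^{-1}\ell\big(\Gamma(z)-q_z\big)\qquad\text{for }\delta>0 .
\]
This map is $\cC^1$. By Lemma~\ref{lem:close}, it and its derivative are bounded by $C$.\qed

\appendix
\section{Stability in centered variables}\label{app:centered}

This appendix is not used in the proofs above. It gives the stability estimate in the norms of \cite[Remark 2.4]{LP}.

\begin{proposition}\label{prop:centered}
Let $0<\beta<\alpha$. There exist $c,C>0$ such that the following holds for $\delta$ small enough. Let $(p_t,n_t)$ be a solution with $n_0\in\cV$, $p_0\in L^2(w_\alpha)$ and $D':=\|p_0-p^\delta_{n_0}\|_\beta\leq c$. Then $n_t\in\cV$ for all $t\geq0$, and
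\[
\|p_t-p^\delta_{n_t}\|_\beta\leq Ce^{-\lambda t}D'\qquad\text{for }t\geq1 .
\]
The estimate holds for all $t\geq0$ if, in addition,
\begin{equation}\label{eq:extra}
\beta F(x)\cdot A(x-m)-\nabla\cdot F(x)\leq C(1+|x|^2)\qquad\text{for }x\in\bbR^d,\ m\in\cV .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:centered}]
Take a small $\epsilon>0$ with $\beta+2\epsilon<\alpha$, and let $\gamma=\beta-\epsilon$ and $\nu_t=p_t(\cdot-n_t)$. By \eqref{eq:shift}, $\|\nu_0-\Gamma(n_0)\|_\gamma\leq CD'$, so $n_t\in\cV$ by Theorem~\ref{th:stab}.

Fix $T$ and let $u=\nu-\mu$ be as in Lemma~\ref{lem:compare}. We must bound the norm of $u_T$ for the weight $w_\beta(\cdot-n_T)$. Since $\nu_0\in L^2(w_{\beta+2\epsilon})$, the path $u$ is a solution in this space. Its drift is $Kn$, and its source satisfies $\|G_t\|_\theta\leq Ce^{-\lambda t}D'$.

Step 1 of the proof of Proposition~\ref{prop:linear} applies to any weight $W_t=w_{\vartheta_t}(\cdot-z_t)$ with $\cC^1$ parameters and $\vartheta_t\leq\beta+\epsilon$. One takes $f=u\sqrt W$ and $y=\frac12\nabla\log W$, and adds $\frac12\partial_t\log W$ to $U$. If the new $U$ is still at most $C-c|x|^2$, we get
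\[
\ddt\|u_t\|_{L^2(W_t)}^2\leq C\|u_t\|_{L^2(W_t)}^2+C\|G_t\|_\theta^2 .
\]

If $T\geq1$, take $z_t=0$ and let $\vartheta_t$ increase linearly from $\gamma$ to $\beta+\epsilon$ on $[T-1,T]$. The added term is $\frac\epsilon2x\cdot Ax$, which is admissible for small $\epsilon$. Gr\"onwall's lemma and Lemma~\ref{lem:compare} give $\|u_T\|_{\beta+\epsilon}\leq Ce^{-\lambda T}D'$, and we conclude by \eqref{eq:shift}.

If $T\leq1$ and \eqref{eq:extra} holds, take $W_t=w_\beta(\cdot-n_t)$ on $[0,T]$. The added term is $O(1+|x|)$ because $\dot n$ is bounded, and the terms of $U$ that contain $F$ add up to at most $C\delta(1+|x|^2)$. Both are admissible for small $\delta$. Since $\|u_0\|_{L^2(W_0)}\leq D'+C|n_0-m_0|\leq CD'$, Gr\"onwall's lemma concludes.
\end{proof}

\begin{rem}
Condition \eqref{eq:extra} holds when $|F|=o(|F\cdot Ax|)$, as for the FitzHugh--Nagumo field. The energy estimates of \cite{LP} use a bound of this form with a constant right-hand side; see the proof of Lemma 5.3 there. Such a bound does not follow from \cite[Hypothesis 2.1]{LP}. Indeed, let $d=2$, $A=\operatorname{diag}(1,4)$ and
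\[
F(x)=-(x\cdot Sx)\,Sx-(1+|x|^2)^{1/4}x,\qquad S=\begin{pmatrix}5&4\\4&5\end{pmatrix}.
\]
Then $-F$ is the gradient of an even, strictly convex function, $Sx\cdot Ax=5(x_1+2x_2)^2$, and $|DF|=O(|x|^2)$. So that hypothesis holds, with $\cV$ the unit ball. Yet for $m=(\frac12,0)$, the left side of \eqref{eq:extra} grows like $s^3$ along $x=s(2,-1)$. Theorems~\ref{th:main}, \ref{th:stab} and~\ref{th:phase} do not need \eqref{eq:extra} and cover this example. We do not claim the centered estimate for $t<1$ when \eqref{eq:extra} fails.
\end{rem}

\end{document}
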